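\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\NSOP}[1]{\mathrm{NSOP}_{#1}}
\newcommand{\SOP}[1]{\mathrm{SOP}_{#1}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\Qeq}{Q^{\mathrm{eq}}}
\newcommand{\Qind}{Q_{\mathrm{ind}}}
\newcommand{\seq}{\subseteq}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}\nolimits}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
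\newtheorem{fact}[theorem]{Fact}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Enriching a predicate preserves NSOP$_1$]{Enriching a predicate preserves simplicity and NSOP$_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q$ be a stably embedded $\emptyset$-definable set in a theory $T$, and let $T[\cQ]$ result from expanding the induced structure on $Q$ to $\cQ$. We prove that $T[\cQ]$ is $\NSOP1$ (resp., simple, supersimple) exactly when $T$ and $\Th(\cQ)$ are. We also compute Kim-independence over models in $T[\cQ]$ from Kim-independence in $T$ and in $\cQ$. This removes all of the additional hypotheses from a theorem of Conant, d'Elb\'ee, Halevi, Jimenez, and Rideau-Kikuchi. As a tool, we extend Kim-independence to arbitrary base sets in every $\NSOP1$ theory, without the existence axiom, and prove symmetry, transitivity, and Kim's Lemma for this extension.
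\end{abstract}

\maketitle

\section{Introduction}

This article concerns a problem left open by Conant, d'Elb\'ee, Halevi, Jimenez, and Rideau-Kikuchi \cite{CdHJR}. Fix a complete theory $T$, a stably embedded $\emptyset$-definable set $Q$, and an expansion $\cQ$ of the induced structure $\Qind$. Adding the new structure to $T$ produces a complete theory $T[\cQ]$, and one wants to know which forms of tameness it inherits from $T$ and $\cQ$.

Stability, superstability, and $\omega$-stability are always inherited \cite{CdHJR}. So are NIP \cite{ChSi,JaSi} and NTP$_2$ \cite{CheHil,CdHJR}. For simplicity and $\NSOP1$, Theorem B of \cite{CdHJR} needs three more assumptions: $T$ is simple, $T$ eliminates hyperimaginaries, and $Q$ is \emph{algebraically embedded} in $T$. Under these assumptions the proof also describes Kim-independence in $T[\cQ]$. The discussion closing Section 4 of that paper leads to the following.

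\begin{question}\label{q:intro}$~$
\begin{enumerate}[$(a)$]
\item Do simplicity and $\NSOP1$ always pass from $T$ and $\Th(\cQ)$ to $T[\cQ]$?
\item If so, does the description of Kim-independence remain valid?
\end{enumerate}
\end{question}

A second partial answer to $(a)$ comes from the interpolative fusions of Kruckman, Tran, and Walsberg \cite{KTW}. Their results preserve $\NSOP1$ when $\Qind$ is stable with trivial forking, and preserve simplicity when $\Qind$ is stable and a disintegration condition holds (see \cite[Section 5]{CdHJR}). Recent related work treats multilinear forms over $\NSOP1$ fields \cite{CheHem}, several kinds of pairs and generic expansions \cite{JKim}, and NIP and distality of enrichments \cite{NIPdist}. We show that both parts of the question have a positive answer.

\begin{alphatheorem}\label{athm:pres}
Let $T$ be a complete theory, $Q$ a stably embedded $\emptyset$-definable set, and $\cQ$ any expansion of $\Qind$. Then $T[\cQ]$ is $\NSOP1$ (resp., simple, supersimple) if and only if both $T$ and $\Th(\cQ)$ are $\NSOP1$ (resp., simple, supersimple).
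\end{alphatheorem}

This is proved in Section \ref{sec:pres} (Theorems \ref{thm:simple} and \ref{thm:nsop1}). Since $\NSOP1$, $\NSOP2$, and $\NSOP3$ coincide, by Mutchnik \cite{Mut2} and Chernikov \cite{Che}, the last two properties are preserved as well. We do not settle the case of $\NSOP n$ for $n\geq4$.

The proof for $\NSOP1$ does not begin by identifying an independence relation. It converts an instance of $\SOP1$ in $T[\cQ]$ into one in $T$. The difficulty is that a pair of tuples can define elements of $Q$ that neither tuple defines alone. Algebraic embeddedness serves to rule this out. We use instead that tuples with the same type over $Q$ and a model define the \emph{same} elements of $Q$ together with any realization of a coheir.

For the next statement, let $\ol A=\dcl_T^{\mathrm{eq}}(A)\cap\Qeq$.

\begin{alphatheorem}\label{athm:kim}
Suppose $T$ and $\Th(\cQ)$ are $\NSOP1$, and let $M\models T[\cQ]$. Then $a$ and $b$ are Kim-independent over $M$ in $T[\cQ]$ if and only if
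\begin{enumerate}[$(i)$]
\item $a$ and $b$ are Kim-independent over $M$ in $T$, and
\item $\ol{Ma}$ and $\ol{Mb}$ are Kim-independent over $\ol M$ in $\cQ^{\mathrm{eq}}$.
\end{enumerate}
\end{alphatheorem}

When both theories are simple, this describes forking over models. The proof, in Section \ref{sec:kim}, works over sets such as $M\ol{Ma}$, which are not models. Kim-independence over such sets was developed by Dobrowolski, Kim, and Ramsey \cite{DKR} and by Chernikov, Kim, and Ramsey \cite{CKR}, assuming that no type forks over its domain. Mutchnik \cite{MutEx} showed that this \emph{existence axiom} can fail in an $\NSOP1$ theory (see also \cite{KKL}). In Section \ref{sec:sets} we do without it.

\begin{alphatheorem}\label{athm:sets}
In every $\NSOP1$ theory, Kim-independence over models extends to an invariant relation $a\ind_Cb$, with $C$ arbitrary, that satisfies existence, monotonicity, finite character, extension, symmetry, and transitivity. Moreover, if $(b_i)_{i<\omega}$ is $C$-indiscernible and $b_i\ind_Cb_{<i}$ for all $i$, then $a\ind_Cb_0$ holds if and only if some $a'$ satisfies $a'b_i\equiv_Cab_0$ for all $i$.
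\end{alphatheorem}

Our replacement for nonforking extensions is the class of extensions that represent as few formulas as possible, in the sense of the fundamental order of Lascar and Poizat \cite{LP}. (The fundamental order is also used in \cite{DKR}, in a different way.) Once Kim's Lemma is proved for these, we adapt the zig-zag argument of Kaplan and Ramsey \cite{KR} and the strengthened independence theorem of Kruckman and Ramsey \cite{KrR}. We prove only the case of the independence theorem over sets that we need.

Section \ref{sec:app} contains some consequences. In particular, algebraic embeddedness turns out to be automatic over models in simple theories, although the condition as defined in \cite{CdHJR} can fail in an $\omega$-stable theory.

\subsection*{Notation and conventions}
We write $T^*$ for $T[\cQ]$ and $\cL$ for the language of $T$. We work in a monster model $\cU$ of $T^*$, with sorts added for the $\cL$-imaginaries. The quotients of powers of $Q$ among these make up $\Qeq$, and we regard $\Qind$ and $\cQ$ as structures on $\Qeq$. The symbols $\tp$, $\equiv$, $\ind$ refer to $T$, and $\tp^*$, $\equiv^*$, $\ind^*$ refer to $T^*$. Kim-independence in $\cQ$ is $\ind^{\cQ}$. Sets and tuples are small, but may be infinite.

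To \emph{name} a model $M$ is to add constants for it. After doing so, all parameter sets contain $M$, the set $\ol A$ means $\ol{MA}$, and we omit the bases $M$ and $\ol M$ from the notation.

\section{Preliminaries}\label{sec:prelim}

\subsection{Stably embedded sets}
For a tuple $a$, we enumerate $\ol a$ by listing the values at $a$ of the $\cL$-definable functions into $\Qeq$, in a fixed order.

\begin{fact}[{\cite[Section 2 and Lemma 4.19]{CdHJR}}]\label{fact:se}$~$
\begin{enumerate}[$(a)$]
\item Every $\cL(A)$-definable subset of $\Qeq$ is definable over $\ol A$. Moreover, $\tp(a/B\ol{aB})\vdash\tp(a/BQ)$.
\item The structure induced by $T^*$ on $\Qeq$ is $\cQ$. For $e,e'\in\Qeq$, we have $e\equiv_Ae'$ if and only if $e\equiv_{\ol A}e'$. The same holds for $\equiv^*$.
\item $a\equiv^*a'$ if and only if $a\equiv a'$ and $\ol a\equiv^*\ol{a'}$.
\end{enumerate}
\end{fact}

By $(a)$, if $E\seq\Qeq$ then $\ol{AE}=\ol{\ol AE}$.

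\begin{lemma}\label{lem:coheir}
Name a model $M$. Suppose $b\in X$ and $\tp(y/X)$ is finitely satisfiable in $M$.
\begin{enumerate}[$(a)$]
\item $\tp(\ol{yb}/X)$ is finitely satisfiable in $\ol b$. The same statement holds with $\tp^*$ in both hypothesis and conclusion.
\item If $b'\in X$ and $b'\equiv_{\ol b}b$, then $yb'\equiv_Qyb$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $f$ is an $\cL$-definable function into $\Qeq$ and $m\in M$, then $f(m,b)\in\ol b$. This gives $(a)$. In $(b)$ it gives $f(m,b')=f(m,b)$ for all $m\in M$, and hence $f(y,b')=f(y,b)$. Finite satisfiability also gives $yb'\equiv yb$. Thus $yb'\equiv_{\ol{yb}}yb$, and Fact \ref{fact:se}$(a)$ applies.
\end{proof}

\subsection{Kim-independence over models}
A formula $\varphi(x,y)$ has $\SOP1$ if there are $(b_\eta)_{\eta\in2^{<\omega}}$ such that $\varphi$ is consistent along every branch, while $\varphi(x,b_{\eta^\frown1})\wedge\varphi(x,b_\nu)$ is inconsistent whenever $\eta^\frown0\unlhd\nu$. A sequence $(b_i)$ is \textbf{Kim-Morley over $C$} if it is $C$-indiscernible and $b_i\ind_Cb_{<i}$ for all $i$.

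\begin{fact}[Kaplan--Ramsey \cite{KR,KRtrans}]\label{fact:KR}
Let $M$ be a model of an $\NSOP1$ theory.
\begin{enumerate}[$(a)$]
\item $\ind_M$ satisfies symmetry, extension, and the independence theorem. If $\tp(a/Mb)$ is finitely satisfiable in $M$, then $a\ind_Mb$.
\item If $(b_i)$ is Kim-Morley over $M$, then a partial type $\pi(x,b_0)$ over $Mb_0$ has a realization $a\ind_Mb_0$ if and only if $\bigcup_i\pi(x,b_i)$ is consistent.
\item Suppose $(b_i)$ is Kim-Morley over $M$, $u\ind_Mb_0$, $u'\ind_Mb_0$, and $u\equiv_Mu'$. For any set $S$ of indices there is $w$ with $wb_i\equiv_Mub_0$ for $i\in S$ and $wb_i\equiv_Mu'b_0$ for $i\notin S$.
\end{enumerate}
\end{fact}

Part $(b)$ combines \cite[Lemma 7.6]{KR} with the witnessing theorem of \cite{KRtrans}. Part $(c)$ follows by iterating the independence theorem.

The next fact is what the proof of \cite[Proposition 3.14]{KR} establishes. There $p$ and $q$ are the limits of the two columns of an $\SOP1$ array, and $a$ realizes the consistent column.

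\begin{fact}\label{fact:sop1}
If a theory has $\SOP1$, then there are a model $M$, a formula $\varphi(x,y)$, a tuple $a$, and global types $p(y),q(y)$, finitely satisfiable in $M$, such that:
\begin{enumerate}[$(i)$]
\item $p|M=q|M$ and $\varphi(a,y)\in p$;
\item $\varphi(x,b)\wedge\varphi(x,b')$ is inconsistent whenever $b\models q|M$ and $b'\models q|Mb$.
\end{enumerate}
\end{fact}

\section{Preservation of simplicity and NSOP$_1$}\label{sec:pres}

The three properties in Theorem \ref{athm:pres} pass to reducts and to interpretable structures. So only one direction needs proof.

\subsection{Simplicity}

\begin{theorem}\label{thm:simple}
If $T$ and $\Th(\cQ)$ are simple (resp., supersimple), then so is $T^*$.
\end{theorem}
\begin{proof}
Let $\kappa=|T^*|^+$ (resp., $\kappa=\aleph_0$). Given a finite tuple $a$ and a set $B$, we find $C\seq B$ with $|C|<\kappa$ such that $\tp^*(a/B)$ does not divide over $C$.

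Put $D=\ol{aB}$. Local character in $T$ gives $C\seq B$ and $d\seq D$, both of size less than $\kappa$, such that $\tp(a/BD)$ does not divide over $Cd$. By local character in $\cQ$, we may enlarge $C$ so that the $\cQ$-type of $d$ over $\ol B$ does not divide over $\ol C$.

Let $(B_i)_{i<\omega}$ be $C$-indiscernible in $T^*$, with $B_0=B$. Then $(\ol{B_i})$ is $\ol C$-indiscernible, so some $d'$ satisfies $d'\ol{B_i}\equiv^*d\ol B$ for all $i$. By Fact \ref{fact:se}$(b)$, $d'B_i\equiv^*dB$. Choose $D_i$ with $d'B_iD_i\equiv^*dBD$. By Ramsey's theorem and an automorphism over $C$, we may assume that $(B_iD_i)$ is $Cd'$-indiscernible. Non-dividing in $T$ now gives $a'$ with $a'B_iD_i\equiv aBD$ for all $i$. Then $\ol{a'B_i}=D_i\equiv^*D$, and so $a'B_i\equiv^*aB$ by Fact \ref{fact:se}$(c)$.
\end{proof}

\subsection{NSOP$_1$}

\begin{lemma}\label{lem:Qamalg}
Assume $\Th(\cQ)$ is $\NSOP1$, and name a model $M\models T^*$. Suppose $e\in\Qeq$ and $e\ind^{\cQ}\ol B$.
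\begin{enumerate}[$(a)$]
\item If $\tp^*(b/eB)$ is finitely satisfiable in $M$, then $e\ind^{\cQ}\ol{Bb}$.
\item If $B'\equiv^*B$ and $\tp^*(B'/B)$ is finitely satisfiable in $M$, then there is $B''\equiv^*_BB'$ with $B''\equiv^*_eB$ and $e\ind^{\cQ}\ol{BB''}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part $(a)$. Take a coheir sequence $I$ over $\ol M$ that starts with $e$ and is $\ol B$-indiscernible. It is $B$-indiscernible in $T^*$ by Fact \ref{fact:se}$(b)$. After moving $I$ over $eB$, we may assume that $\tp^*(b/BI)$ is finitely satisfiable in $M$. Then $I$ is indiscernible over $Bb$, hence over $\ol{Bb}$. Apply Fact \ref{fact:KR}.

Part $(b)$. By Lemma \ref{lem:coheir}$(a)$, $\ol{B'}\ind^{\cQ}\ol B$. The independence theorem and extension in $\cQ$ give $e'\ind^{\cQ}\ol{BB'}$ with $e'\ol B\equiv^*e'\ol{B'}\equiv^*e\ol B$. By Fact \ref{fact:se}$(b)$, $e'B\equiv^*e'B'\equiv^*eB$. Let $B''$ be the image of $B'$ under an automorphism over $B$ sending $e'$ to $e$.
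\end{proof}

\begin{theorem}\label{thm:nsop1}
If $T$ and $\Th(\cQ)$ are $\NSOP1$, then so is $T^*$.
\end{theorem}
\begin{proof}
Suppose $\Th(\cQ)$ is $\NSOP1$ and $T^*$ has $\SOP1$. We show that $T$ has $\SOP1$. Take $M,\varphi,a,p,q$ as in Fact \ref{fact:sop1} for $T^*$, and name $M$.

Let $b\models p|a$. By Fact \ref{fact:se}$(c)$, $\tp(a/b\ol{ab})\vdash\varphi(x,b)$. So there are an $\cL$-formula $\theta(x,y,z)$ and an $\cL$-definable function $f$ into $\Qeq$ such that $\theta(a,b,f(a,b))$ and $\chi(b,f(a,b))$ hold, where $\chi(y,z)$ is
\[
\forall x\,(\theta(x,y,z)\to\varphi(x,y)).
\]
Let $S=\{a':a'\equiv_{\ol a}a\}$. All members of $S$ have the same $T^*$-type. By Lemma \ref{lem:coheir}$(b)$ and invariance of $p$, we have:
\begin{enumerate}[$(\dagger)$]
\item If $A\seq S$ is nonempty and $b'\models p|A$, then $e'=f(a',b')$ is the same for all $a'\in A$. Moreover, $\chi(b',e')$ holds, and $\theta(a',b',e')$ holds for all $a'\in A$.
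\end{enumerate}
By induction on $n$, we construct $B=(b_\eta)_{\eta\in2^{\leq n}}$, $E=(e_\eta)_{\eta\in2^{\leq n}}$, and $A=(a_\nu)_{\nu\in2^n}$ such that:
\begin{enumerate}[$(1)$]
\item $a_\nu\in S$, and $\theta(a_\nu,b_\eta,e_\eta)$ holds whenever $\eta\unlhd\nu$;
\item $b_\eta\models p|M$, and $\chi(b_\eta,e_\eta)$ holds;
\item $\varphi(x,b_{\eta^\frown1})\wedge\varphi(x,b_\nu)$ is inconsistent whenever $\eta^\frown0\unlhd\nu$;
\item $\ol a\ind^{\cQ}\ol B$.
\end{enumerate}
For $n=0$ take $b$, $f(a,b)$, and $a$. Condition $(4)$ holds by Lemma \ref{lem:Qamalg}$(a)$.

Suppose $B,E,A$ are given. Since $b_\emptyset\models q|M$, the type $q(y_\emptyset)\cup\tp^*(B/M)$ is finitely satisfiable in $M$. So there is $B'\equiv^*B$ such that $\tp^*(B'/B)$ is finitely satisfiable in $M$ and the root $b'_\emptyset$ realizes $q|B$. By Lemma \ref{lem:Qamalg}$(b)$, we may assume that $B'\equiv^*_{\ol a}B$ and $\ol a\ind^{\cQ}\ol{BB'}$. Choose $E',A'$ with $B'E'A'\equiv^*_{\ol a}BEA$. Then $A'\seq S$.

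Now let $b''\models p|\ol aBB'AA'$, and let $e''$ be given by $(\dagger)$ for $A\cup A'$. The new tree has root $(b'',e'')$, left subtree $BEA$, and right subtree $B'E'A'$. Conditions $(1)$ and $(2)$ follow from $(\dagger)$. The new instances of $(3)$ hold because each $b_\nu$ realizes $q|M$ and $b'_\emptyset\models q|B$. Condition $(4)$ follows from Lemma \ref{lem:Qamalg}$(a)$.

By $(2)$, $\theta(x,b_\eta,e_\eta)$ implies $\varphi(x,b_\eta)$. So $(1)$, $(3)$, and compactness show that the $\cL(M)$-formula $\theta(x;yz)$ has $\SOP1$.
\end{proof}

\section{Kim-independence over arbitrary sets}\label{sec:sets}

In this section $T$ is any $\NSOP1$ theory, and $Q$ plays no role. Fix a set $C$. Unless another base is mentioned, formulas, conjugates, and indiscernibility are over $C$, and models contain $C$.

Call two indiscernible sequences \textbf{equivalent} if each formula $\varphi(x,y)$ is consistent along both or along neither. By Fact \ref{fact:KR}$(b)$, two sequences that are Kim-Morley over the same model, in the same type over that model, are equivalent.

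\subsection{Schemes}

\begin{definition}
A \textbf{scheme} in the variables $y$ is a set $P$ of formulas $\psi(y,z)$, with $z$ varying, such that $\{\psi(y,a):\psi\in P,\ a\in\cU\}$ is consistent. We always add to $P$ every formula all of whose instances follow from this partial type. We call $P$ a scheme \textbf{for $b$} if it contains $\tp(b/C)$.

We write $b\models P|A$ if $\psi(b,a)$ holds for all $\psi\in P$ and $a\in CA$. A \textbf{$P$-sequence} is an infinite indiscernible sequence $(b_i)$ with $b_i\models P|b_{<i}$ for all $i$.
\end{definition}

\begin{remark}\label{rem:schemes}$~$
\begin{enumerate}[$(a)$]
\item The condition $b\models P|A$ is type-definable in $(b,A)$. So it is preserved when indiscernibles are extracted by Ramsey's theorem.
\item If $b\models P|A$ and $A\seq A'$, then some $b'\equiv_{CA}b$ realizes $P|A'$. Otherwise, an instance $\psi(y,a')$ of some $\psi\in P$ implies $\neg\delta(y,a)$, where $\delta(y,a)\in\tp(b/CA)$. But then $P$ contains the formula
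\[
\bigl(\exists z'\,\forall y'\,(\psi(y',z')\to\neg\delta(y',z))\bigr)\to\neg\delta(y,z),
\]
which fails at $(b,a)$.
\item Hence $P$-sequences exist. Moreover, for any $A$, every $P$-sequence has a conjugate $(b_i)$ that is $A$-indiscernible and satisfies $b_i\models P|Ab_{<i}$. (Apply $(b)$ one term at a time, then $(a)$.)
\item Every scheme is contained in a maximal one, and a scheme for $b$ extends to a scheme for $bc$. The restriction of a maximal scheme $P(y,y')$ to $y$ is maximal. Indeed, $P$ is closed under conjunction and under $\exists y'$, so any scheme in $y$ containing the restriction is consistent with $P$.
\end{enumerate}
\end{remark}

Call a scheme $P$ \textbf{uniform} if, whenever $b\models P|A$ and $I=(b_i)_{i<\omega}$ is a $P$-sequence, there is a conjugate $I'$ of $I$ such that $I'{}^\frown b$ is $A$-indiscernible and $b\models P|AI'$.

\begin{lemma}\label{lem:uniform}$~$
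\begin{enumerate}[$(a)$]
\item Maximal schemes are uniform.
\item Suppose $P$ is uniform and $I,J$ are $P$-sequences. Then there is a model $N$ such that $I$ and $J$ have conjugates that are Kim-Morley over $N$, in the same type over $N$, and whose terms realize $P|N$. In particular, $I$ and $J$ are equivalent.
\end{enumerate}
\end{lemma}
\begin{proof}
Part $(a)$. Let $P$ be maximal, and let $b,A,I$ be as in the definition. Fix a formula $\delta(y,z)$ and $a\in A$ with $\delta(b,a)$. By compactness, it suffices to find a conjugate $I'$ of $I$ and tuples $a',b'$ such that $\delta(b',a')$ holds, $I'{}^\frown b'$ is $a'$-indiscernible, and $b'\models P|a'I'$.

Since $\neg\delta\notin P$, maximality gives a finite set $A_0$ such that $P|A_0$ implies $\bigvee_j\delta(y,a_j)$ for finitely many $a_j\in A_0$. Extend $I$ by one term and apply Remark \ref{rem:schemes}$(c)$ over $A_0$. This gives $I'{}^\frown b'$, and one of the $a_j$ serves as $a'$.

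Part $(b)$. Using uniformity and Remark \ref{rem:schemes}$(b)$, find a tuple $b$, models $N_0\seq N_1\seq\cdots$, and sequences $I_n\seq N_{n+1}$ such that:
\begin{itemize}
\item $b\models P|N_n$, and $I_n{}^\frown b$ is $N_n$-indiscernible;
\item $I_n$ is conjugate to $I$ for even $n$, and to $J$ for odd $n$.
\end{itemize}
Let $N=\bigcup_nN_n$. Let $I'=(b_i)_{i<\omega}$ realize the limit of the types $\tp(I_{2n}/Nb)$ along a nonprincipal ultrafilter. Then $I'$ is conjugate to $I$, the sequence $I'{}^\frown b$ is $N$-indiscernible, and $\tp(I'/Nb)$ is finitely satisfiable in $N$. Thus $\tp(b_{<i}/Nb_i)$ is finitely satisfiable in $N$ for each $i$. So $I'$ is Kim-Morley over $N$, in $\tp(b/N)$. The odd indices do the same for $J$.
\end{proof}

To compare different schemes we use trees. Let $P$ be a scheme for a tuple $e$. Fix a Skolemization of $T$, and a cardinal $\lambda$ exceeding the number of types of tuples of length $|e|$, in the Skolem language, over $C$ and finitely many such tuples. A tree $(e_\eta)_{\eta\in\lambda^{\leq n}}$ of conjugates of $e$ is \textbf{$P$-spread} if each $e_{\eta^\frown j}$ realizes $P$ over $\{e_\nu:\nu\unrhd\eta^\frown i,\ i<j\}$.

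\begin{lemma}\label{lem:tree}
Suppose we have a $P$-spread tree of each finite height. Let $\Gamma$ be a type-definable condition satisfied by all chains $e_{\eta_1},\ldots,e_{\eta_k}$, with $\eta_1\lhd\cdots\lhd\eta_k$, in these trees. Then there are a model $M$ and sequences $(e_i)_{i\in\Z}$ and $(e'_i)_{i\in\Z}$, in the same type over $M$, such that:
\begin{enumerate}[$(i)$]
\item the finite increasing tuples from $(e_i)$ satisfy $\Gamma$, and $(e'_{-i})$ is a $P$-sequence;
\item both sequences are Kim-Morley over $M$, and so is $(e'_{2i}e'_{2i+1})$.
\end{enumerate}
In particular, $(e_i)$ is equivalent to a $P$-sequence.
\end{lemma}
\begin{proof}
In a tree of height $n$, start at the root. At step $i$, standing at a node $\eta$, choose $j<j'$ such that $e_{\eta^\frown j}$ and $e_{\eta^\frown j'}$ have the same Skolem type over $Ce_{<i}e'_{<i}$. Call them $e_i$ and $e'_i$, and move to $\eta^\frown j$. Then the $e_i$ form a chain, and $e'_i\models P|e'_{>i}$.

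By Ramsey's theorem and compactness, there is a Skolem-indiscernible sequence $(e_ie'_i)$ with these properties, indexed by $\omega$ followed by $\Z$. Let $M$ be the Skolem hull of $C$ and the first $\omega$ terms. On the $\Z$ part, $e_i\equiv_Me'_i$, and the type of any initial segment over $M$ and the remaining terms is finitely satisfiable in $M$. This gives $(ii)$.
\end{proof}

\begin{corollary}\label{cor:two}
If $P$ and $P'$ are schemes for $e$, then some $P$-sequence is equivalent to some $P'$-sequence.
\end{corollary}
\begin{proof}
Given a tree $X$, choose conjugates $(X_j)_{j<\lambda}$ such that the root of $X_j$ realizes $P|X_{<j}$. Put below them a new root realizing $P'|X_{<\lambda}$. By induction we obtain $P$-spread trees in which each node realizes $P'$ over its descendants. By Lemma \ref{lem:tree}, the reverse of a $P'$-sequence is equivalent to a $P$-sequence.
\end{proof}

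\subsection{The independence relation}

\begin{definition}\label{def:ind}
A \textbf{basic sequence} for $b$ is a $P$-sequence, where $P$ is a maximal scheme for $b$. A formula $\varphi(x,b)$ is \textbf{wide} if $\varphi$ is consistent along a basic sequence for $b$. We write $a\ind_Cb$ if every formula in $\tp(a/Cb)$ is wide.
\end{definition}

By Lemma \ref{lem:uniform} and Corollary \ref{cor:two}, \emph{all basic sequences for $b$ are equivalent}. A basic sequence for $bc$ restricts to one for $b$, so wideness depends only on the set a formula defines. By the pigeonhole principle, the non-wide formulas form an ideal. It contains no consistent formula over $C$. Thus $\ind$ satisfies existence, monotonicity, finite character, and extension. Also, $a\ind_Cb$ holds whenever $\tp(a/Cb)$ is finitely satisfiable in $C$.

\begin{remark}\label{rem:agree}
If $C$ is a model, then the negations of the formulas $\varphi(z,y)$ such that $\varphi(x,b)$ Kim-divides over $C$ generate, with $\tp(b/C)$, a scheme for $b$. The sequences of any maximal extension are Kim-Morley in the usual sense. So Definition \ref{def:ind} gives the usual relation, by Fact \ref{fact:KR}$(b)$. The same argument shows that it gives forking independence over all sets when $T$ is simple. Using \cite{CKR}, it gives the relation of \cite{DKR} under the existence axiom.
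\end{remark}

\begin{lemma}[Chain condition]\label{lem:chain}
Suppose $a\ind_Cb$ and $P$ is a maximal scheme for $b$. Then there is an $a$-indiscernible $P$-sequence $I$, starting with $b$, such that $a\ind_CI$.
\end{lemma}
\begin{proof}
It suffices to find a $P$-sequence whose consecutive blocks of length $n$ form a basic sequence, for every $n$. Indeed, we may assume that such a sequence starts with $b$ and is $a$-indiscernible, and then $a$ is independent from each block.

Let $\kappa$ be large. We define increasing maximal schemes $P_\alpha$ in the variables $y_{<\alpha}$, for $\alpha\leq\kappa$. At limits take unions. Let $P_{\alpha+1}$ be a maximal scheme containing $P(y_\alpha)$ and all formulas obtained from members of $P_\alpha$ by substituting coordinates of $y_\alpha$ for some (possibly none) of the parameter variables. This is consistent: over any set $A$, first take $b_\alpha\models P|A$, and then $b_{<\alpha}\models P_\alpha|Ab_\alpha$.

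Let $(b_\alpha)_{\alpha<\kappa}\models P_\kappa|C$. By construction, $b_{<\alpha}\models P_\alpha|b_{\geq\alpha}$. So for finite $s\seq\kappa$, the tuple $b_s$ realizes, over all later terms, the restriction $P_s$ of $P_\kappa$ to $y_s$. Each $P_s$ is maximal, and the number of schemes in $n$ tuples of variables is bounded. Apply the usual Erd\H{o}s--Rado extraction of indiscernibles to the coloring $s\mapsto P_s$. We obtain maximal schemes $P^n$, with $P^1=P$, and an indiscernible sequence in which each increasing $n$-tuple realizes $P^n$ over the later terms. Reverse its order.
\end{proof}

\subsection{Symmetry and amalgamation}
The next lemma is modeled on the zig-zag lemma in \cite[Section 6]{KR}.

\begin{lemma}\label{lem:zigzag}
Suppose $b\ind_Cc$ and $R$ is a maximal scheme for $e=bc$. Then there are $M$, $(e_i)$, and $(e'_i)$ as in Lemma \ref{lem:tree}, with $P=R$, such that $e_i=b_ic_i$ satisfies $b_ic_j\equiv_Cbc$ for all $i<j$.
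\end{lemma}
\begin{proof}
We build $R$-spread trees $X=(b_\eta c_\eta)_{\eta\in\lambda^{\leq n}}$ with $b_\eta c_\nu\equiv_Cbc$ whenever $\eta\unlhd\nu$. Along with $X$ we find $b^\circ\ind_CX$ such that $b^\circ c_\eta\equiv_Cbc$ for all $\eta$. For $n=0$, use extension.

Given $X$ and $b^\circ$, extend $R$, in the variables of the root, to a maximal scheme $P$ for $X$. Lemma \ref{lem:chain} gives a $b^\circ$-indiscernible $P$-sequence $(X_j)_{j\leq\lambda}$ with $X_0=X$ and $b^\circ\ind_CX_{\leq\lambda}$. The new tree has subtrees $X_j$ for $j<\lambda$. Its root is $b^\circ c^\circ$, where $c^\circ$ is the second coordinate of the root of $X_\lambda$. By extension, some conjugate of $b^\circ$ over $CX_{\leq\lambda}$ is independent from $X_{\leq\lambda}b^\circ$. This continues the induction. Now apply Lemma \ref{lem:tree}.
\end{proof}

\begin{corollary}\label{cor:sym}
If $b\ind_Cc$, then $c\ind_Cb$.
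\end{corollary}
\begin{proof}
In Lemma \ref{lem:zigzag}, the sequence $(b_i)$ is equivalent to a basic sequence for $b$. The type of $c$ over $Cb$ is consistent along it, since $b_ic_j\equiv_Cbc$ for $i<j$.
\end{proof}

\begin{proposition}\label{prop:amalg}
Suppose $a\ind_CB$ and $B\ind_Cc$. Let $b$ be a subtuple of $B$ such that $(b,c)$ begins an indiscernible sequence. Then there is $a'\equiv_{CB}a$ such that $a'c\equiv_Cab$ and each of $a',B,c$ is independent over $C$ from the other two together.
\end{proposition}
\begin{proof}
For any set $A$, some conjugate $B'c'$ of $Bc$ satisfies $b'\equiv_{CA}c'$. So there is a maximal scheme $R$ for $Bc$ saying that the $b$-variables and the $c$-variables satisfy the same formulas over all parameters. Apply Lemma \ref{lem:zigzag} to obtain $M$, $e_i=B_ic_i$, and $e'_i=B'_ic'_i$.

By symmetry and Lemma \ref{lem:chain}, there is a $B$-indiscernible basic sequence $a^+=(a_t)_{t<\omega}$ with $a_0=a$ and $a^+\ind_CB$. Let $p(x,B)=\tp(a^+/CB)$ and $p_0(x,b)=\tp(a^+/Cb)$.\medskip

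\noindent\textit{Claim.} $\bigcup_i\bigl(p(x,B'_{2i})\cup p_0(x,c'_{2i+1})\bigr)$ is consistent.

\noindent\textit{Proof.} By Lemma \ref{lem:uniform}, $(e'_{-i})$ is Kim-Morley over some model $N$ with $e'_0\models R|N$. In particular, $b'_0\equiv_Nc'_0$. As $p$ is consistent along the basic sequence $(B'_{-i})$, there is $u\ind_Ne'_0$ realizing $p(x,B'_0)$. Choose $u'\ind_Ne'_0$ with $u'c'_0\equiv_Nub'_0$, and apply Fact \ref{fact:KR}$(c)$.\hfill$\dashv$\medskip

By the claim and Fact \ref{fact:KR}$(b)$, some $v\ind_Me'_0e'_1$ realizes $p(x,B'_0)\cup p_0(x,c'_1)$. Since $e'_0\equiv_Me'_1\equiv_Me_0$, we can apply Fact \ref{fact:KR}$(c)$ to the sequence $(e_i)$. This gives $w=(w_t)_{t<\omega}$ realizing $p(x,B_i)$ for $i\leq0$ and $p_0(x,c_j)$ for $j>0$. Thus, for all $t$ and all $i\leq0<j$,
\[
w_tB_i\equiv_CaB,\qquad w_tc_j\equiv_Cab,\qquad B_ic_j\equiv_CBc.
\]
Each of the sequences $(w_t)$, $(B_i)_{i\leq0}$, and $(c_j)_{j>0}$ is equivalent to a basic sequence. By Ramsey's theorem, we may assume that they are mutually indiscernible. Then any two of $w_0,B_0,c_1$ are together independent from the third. Finish by symmetry and an automorphism sending $B_0c_1$ to $Bc$.
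\end{proof}

\subsection{Kim's Lemma and transitivity}
The following result completes the proof of Theorem \ref{athm:sets}.

\begin{theorem}\label{thm:sets}$~$
\begin{enumerate}[$(a)$]
\item Every Kim-Morley sequence over $C$ is equivalent to a basic sequence.
\item If $C\seq D$, $a\ind_CD$, and $a\ind_Db$, then $a\ind_CDb$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part $(a)$. Fix $b$. Let $G$ be generated by $\tp(b/C)$ and the formulas $\neg\varphi(z,y)$ such that $\varphi(x,b)$ is not wide. By symmetry and extension, $G$ is a scheme, and $b'\models G|A$ if and only if $b'\equiv_Cb$ and $b'\ind_CA$. The $G$-sequences are the Kim-Morley sequences in $\tp(b/C)$. They include the sequences of any maximal extension of $G$. By Lemma \ref{lem:uniform}$(b)$, it suffices to show that $G$ is uniform.

Suppose $A\ind_Cb$ and $(b_i)$ is a $G$-sequence. By induction on $n$, we find $A_n\ind_Cb_{\leq n}$ such that $A_nb_i\equiv_CAb$ and $b_i\ind_CA_nb_{<i}$ for all $i\leq n$. For the induction step, apply Proposition \ref{prop:amalg} to $A_n$, $B=b_{\leq n}$, and $c=b_{n+1}$, using the subtuple $b_n$. Uniformity follows by Ramsey's theorem and compactness.

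Part $(b)$. By extension, the conditions ``$y\equiv_Da$ and $y$ is independent over $C$ from all parameters'' form a scheme over $D$. Extend it to a maximal one. We obtain a basic sequence $(a_i)$ for $a$ over $D$ such that $a_i\ind_CDa_{<i}$. Since $b\ind_Da$, we may assume that it starts with $a$ and is $Db$-indiscernible. It is Kim-Morley over $C$, so $Db\ind_Ca$ by $(a)$.
\end{proof}

We also need the version over sets of \cite[Lemma 3.2]{KRtrans}. The proof follows the one given there.

\begin{corollary}\label{cor:twobases}
Suppose $C\seq D$, $X\ind_CD$, and $c\ind_CD$. Then there is $c'\equiv_Dc$ with $c'X\ind_CD$ and $c'\ind_DX$.
\end{corollary}
\begin{proof}
As in the last proof, take a basic sequence $(X_i)$ for $X$ over $D$ with $X_i\ind_CDX_{<i}$. Let $c_0\equiv_Dc$ satisfy $c_0\ind_CDX_0$. Given $c_n\ind_CDX_{\leq n}$, Proposition \ref{prop:amalg} yields $c_{n+1}\equiv_{DX_{\leq n}}c_n$ with $c_{n+1}\ind_CDX_{\leq n+1}$ and $c_{n+1}X_{n+1}\ind_CD$. In the limit we get $c'\equiv_Dc$ with $c'X_i\ind_CD$ for all $i\geq1$. We may assume that $(X_i)_{i\geq1}$ is $Dc'$-indiscernible, so $c'\ind_DX_1$. Finally, move $X_1$ to $X$ over $D$.
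\end{proof}

\section{Kim-independence in $T[\cQ]$}\label{sec:kim}

We return to $T$ and $Q$. Assume $T$ is $\NSOP1$, and name a model $M$. We use Theorem \ref{athm:sets} freely.

\subsection{Moving the base along $Q$}
This subsection involves only $T$.

\begin{lemma}\label{lem:easy}
Let $E,F\seq\Qeq$. For any $a$ and $B$, we have $a\ind_{B\ol{aB}}E$. Moreover, if $\ol{aF}\ind_FE$, then $a\ind_FE$.
\end{lemma}
\begin{proof}
The first statement follows from existence, extension, and Fact \ref{fact:se}$(a)$. The second follows from the first by symmetry and transitivity.
\end{proof}

\begin{lemma}\label{lem:key}
Suppose $b$ enumerates a model and $\tp(y/b)$ is finitely satisfiable in $M$. Suppose $\ol b\seq E\seq\Qeq$ and $E\ind_{\ol b}\ol{yb}$. Then $yF\ind_Eb$ for every $F\seq\Qeq$.
\end{lemma}
\begin{proof}
The set $\ol b$ is an elementary substructure of $\Qind$. On tuples from $\Qeq$, the relation $\ind_{\ol b}$ is Kim-independence in $\Qind$, since coheir sequences over $\ol b$ detect both.

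We have $b\ind_{\ol b}E$. By repeated use of Corollary \ref{cor:twobases}, followed by Ramsey's theorem, there is a Kim-Morley sequence $X=(b_i)_{i<\omega}$ over $E$ with $b_0=b$ and $X\ind_{\ol b}E$. In particular, $E\ind_{\ol b}\ol X$.

Choose $y'\equiv_by$ such that $\tp(y'/X)$ is finitely satisfiable in $M$, and choose $E'$ with $E'y'b\equiv Eyb$. Then $E'\ind_{\ol b}\ol{y'b}$. Also $\ol{y'b}\ind_{\ol b}\ol X$, by Lemma \ref{lem:coheir}$(a)$. The independence theorem in $\Qind$ gives $E''$ with $E''\equiv_{\ol X}E$ and $E''\equiv_{\ol{y'b}}E'$. By Fact \ref{fact:se}$(b)$, $E''\equiv_XE$ and $E''y'b\equiv Eyb$.

Move $E''$ to $E$ by an automorphism over $X$. We obtain $y''\equiv_{Eb}y$ such that $\tp(y''/X)$ is finitely satisfiable in $M$. Choose $F''$ with $y''F''\equiv_{Eb}yF$. By Lemma \ref{lem:coheir}$(b)$, $y''b_i\equiv_Qy''b$ for every $i$. Hence $y''F''b_i\equiv_EyFb$ for every $i$, and so $yF\ind_Eb$.
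\end{proof}

Kim-independence does not satisfy base monotonicity in general. The next result shows that one can nevertheless move $\ol a$ into the base.

\begin{proposition}\label{prop:base}
If $a\ind b$, then $a\ind_{\ol a}bF$ for every $F\seq\Qeq$.
\end{proposition}
\begin{proof}
By extension, we may assume that $b$ enumerates a model. Take an $a$-indiscernible sequence $(b_i)_{i\in\mathbb Q}$ with $b_i\equiv_ab$ such that $\tp(b_{\leq i}/b_{>i})$ is finitely satisfiable in $M$ for all $i$. Put
\[
K=\ol{ab_{<0}},\qquad d_i=\ol{ab_i},\qquad c_i=b_id_i.
\]

\noindent\textit{Claim.} For each integer $n\geq2$, we have $c_1\ldots c_{n-1}\ind_Kc_n$.

\noindent\textit{Proof.} Let $y=(b_1,\ldots,b_{n-1})$, $E=Kd_n$, and $H=\ol{aKy}$. Then $yH$ contains $c_1,\ldots,c_{n-1}$.

Put $y_0=y$, and choose increasing $(n-1)$-tuples $y_1,y_2,\ldots$ from the sequence so that the indices of $y_{k+1}$ are positive and lie below those of $y_k$. The sequence $(\ol{y_kb_n})_{k<\omega}$ is $E$-indiscernible. It is Kim-Morley over $\ol{b_n}$ by Lemma \ref{lem:coheir}$(a)$. Hence $E\ind_{\ol{b_n}}\ol{yb_n}$, and Lemma \ref{lem:key} gives $yH\ind_Eb_n$.

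Next, $\tp(H/E)$ is finitely satisfiable in $K$. Indeed, a formula in this type involves only values of definable functions at $a$, $y$, $b_n$, and finitely many $b_i$ with $i<0$. By indiscernibility, we may replace $y$ by an increasing tuple whose indices are negative and lie above those finitely many. This moves the chosen elements of $H$ into $K$. So $H\ind_KE$. Since $\ol{yH}=H$, Lemma \ref{lem:easy} gives $yH\ind_KE$. By transitivity, $yH\ind_KEb_n$.\hfill$\dashv$\medskip

Thus $(c_n)_{n\geq1}$ is Kim-Morley over $K$. It is also $Ka$-indiscernible, so $a\ind_Kc_1$. Lemma \ref{lem:easy} gives $a\ind_{\ol a}K$, and so $a\ind_{\ol a}c_1$. Therefore $a\ind_{\ol a}b\,\ol{ab}$. One more use of Lemma \ref{lem:easy} and transitivity adds $F$.
\end{proof}

\begin{corollary}\label{cor:enlarge}
Suppose $a\ind b$, $F\seq\Qeq$, and $\ol{aF}\ind\ol b$. Then $aF\ind b$.
\end{corollary}
\begin{proof}
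Lemma \ref{lem:easy} gives $aF\ind\ol b$. Proposition \ref{prop:base}, with $a$ and $b$ exchanged, gives $aF\ind_{\ol b}b$. Apply transitivity.
\end{proof}

\subsection{The description of independence}
Now assume also that $\Th(\cQ)$ is $\NSOP1$ and $M\models T^*$. Then $T^*$ is $\NSOP1$ by Theorem \ref{thm:nsop1}. Theorem \ref{athm:kim} is the following statement.

\begin{theorem}
We have $a\ind^*b$ if and only if $a\ind b$ and $\ol a\ind^{\cQ}\ol b$.
\end{theorem}
\begin{proof}
A coheir sequence $(b_i)$ over $M$ in $T^*$ is one in $T$, and $(\ol{b_i})$ is a coheir sequence over $\ol M$ in $\cQ$. So the forward direction follows from Fact \ref{fact:KR}$(b)$. Using coheir sequences of tuples from $\Qeq$ and Fact \ref{fact:se}$(b)$, we see in the same way that, for $e\in\Qeq$,
\[
e\ind^{\cQ}\ol b\quad\Longrightarrow\quad e\ind^*b\quad\Longrightarrow\quad e\ind b.\tag{$\ast$}
\]

Assume $a\ind b$ and $\ol a\ind^{\cQ}\ol b$. By extension and symmetry, there is $Q_0\prec\cQ$ containing $\ol a$ with $Q_0\ind^{\cQ}\ol b$. We have $\ol{aQ_0}=Q_0$, so $aQ_0\ind b$ by $(\ast)$ and Corollary \ref{cor:enlarge}. Replacing $a$ by $aQ_0$, we may assume $\ol a=Q_0$. Put $d=\ol{ab}$ and $c=bd$. By Proposition \ref{prop:base}, $a\ind_{Q_0}c$.

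We define two schemes for $c$ over $Q_0$, \emph{in the theory $T^*$}. A conjugate $c'=b'd'$ of $c$ over $Q_0$ realizes
\[
P_1|A\ \text{ if }\ b'\ind^*Q_0A,\qquad\text{and}\qquad P_2|A\ \text{ if }\ c'\ind_{Q_0}A.
\]
By symmetry, both conditions are given by sets of formulas, as in the proof of Theorem \ref{thm:sets}. The first is consistent by $(\ast)$ and extension. For the second, given $A$, choose $d'\equiv^*_{Q_0}d$ such that $\tp^*(d'/Q_0A)$ is finitely satisfiable in $Q_0$. Then choose $b'\ind_{d'}A$ with $b'd'\equiv bd$. Transitivity gives $b'd'\ind_{Q_0}A$, and Fact \ref{fact:se}$(c)$ gives $b'd'\equiv^*_{Q_0}c$.

Every $P_2$-sequence is Kim-Morley over $Q_0$ in $T$. Hence $\tp(a/c)$ is consistent along it. By Corollary \ref{cor:two} in $T^*$, this type is also consistent along some $P_1$-sequence $(b_id_i)$. Let $a'$ satisfy $a'b_id_i\equiv abd$ for all $i$. Then $\ol{a'b_i}=d_i\equiv^*d$, and so $a'b_i\equiv^*ab$. Since $(b_i)$ is Kim-Morley over $M$ in $T^*$, we conclude that $a\ind^*b$.
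\end{proof}

\section{Algebraic embeddedness and tame expansions}\label{sec:app}

In \cite{CdHJR}, $Q$ is called algebraically embedded if $\ol{ABC}\seq\acl(\ol{AC},\ol{BC})$ whenever $A$ and $B$ are forking independent over a set $C$ that contains a model. No simple theory violating this was known there.

\begin{corollary}
If $T$ is simple, $M\models T$, and $a\ind_Mb$, then $\ol{Mab}\seq\acl(\ol{Ma},\ol{Mb})$.
\end{corollary}
\begin{proof}
Name $M$, and let $d=\ol{ab}$. By Proposition \ref{prop:base}, Remark \ref{rem:agree}, and base monotonicity, $a\ind_{\ol ab}d$. Since $d\seq\dcl(ab)$, we get $d\seq\acl(\ol ab)$. By Fact \ref{fact:se}$(a)$, every finite $\ol ab$-definable subset of $\Qeq$ is definable over $\ol a\ol b$.
\end{proof}

\begin{example}
The corollary does not extend to bases that merely contain a model. Take three sorts: a nonzero rational vector space $Q$, an infinite set $I$, and a set $P$. Add a surjection $P\to I$ and an action of $Q$ on $P$ that is free and transitive on each fiber. The theory is $\omega$-stable.

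Let $M$ be a model, let $i\in I\setminus M$, and let $a,b$ be points of the fiber over $i$ that are independent over $C=Mi$. Automorphisms fixing $MQ$ pointwise act transitively on the points of $P$ in new fibers. So $\ol{Ca}=\ol{Cb}=\ol M$. However, $a-b$ lies in $\ol{Cab}$. It does not lie in $M$, since $b\notin\acl(Ca)$. Thus $Q$ is not algebraically embedded.
\end{example}

Theorems \ref{athm:pres} and \ref{athm:kim} also apply to non-simple $T$. For instance, let $(K,G)$ be an algebraically closed field of positive characteristic with a generic additive subgroup. The quotient $K/G$ is stably embedded, but is not algebraically embedded with respect to Kim-independence \cite[Section 4.2]{CdHJR}. Every $\NSOP1$ expansion of the vector space $K/G$ now yields an $\NSOP1$ expansion of $(K,G)$.

Finally, supersimplicity can be added to the list of properties in Theorems C and D of \cite{CdHJR}.

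\begin{corollary}
Let $\mathcal M$ be a weakly minimal structure in a countable language, such as $(\Z,+)$, and let $\mathcal N$ be a countable supersimple structure. Then $\mathcal M$ has a supersimple expansion in which a copy of $\mathcal N$ is defined on a subset of the universe.
\end{corollary}
\begin{proof}
The proof of \cite[Theorem C]{CdHJR} gives a superstable expansion of $\mathcal M$ with a countably infinite definable set $Q$ whose induced structure is a pure set with constants. Put a copy of $\mathcal N$ inside $Q$, and apply Theorem \ref{thm:simple}.
\end{proof}

The arguments above depend on the independence theorem, and so say nothing about the remaining levels of the hierarchy.

\begin{question}
Let $n\geq4$. If $T$ and $\Th(\cQ)$ are $\NSOP n$, must $T[\cQ]$ be $\NSOP n$?
\end{question}

\end{document}
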